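\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bP}{\mathbf P}

\title{A Direct Proof of the Fredholm Property\\
for Generalized Solutions\\ of Nonlocal Elliptic Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of P.~L.~Gurevich's theorem that an elliptic operator
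of order $2m$ in a plane domain with corners, defined on the functions from
$W_2^m(G)$ that satisfy general nonlocal conditions, is a Fredholm operator in
$L_2(G)$. The hypotheses of the theorem are unchanged. No earlier result on
nonlocal problems or on problems in nonsmooth domains is used.
\end{abstract}

\section*{Introduction}

Elliptic problems with nonlocal conditions go back to
T.~Carleman~\cite{Carleman} and to A.~V.~Bitsadze and
A.~A.~Samarskii~\cite{BS}. When the nonlocal terms reach the boundary,
solutions may be singular at the points where different conditions meet.
A.~L.~Skubachevskii~\cite{Sk86,Sk90,Sk91,SkJMAA} built a solvability theory for
this case in the weighted spaces $H_a^{2m}(G)$ of
V.~A.~Kondrat'ev~\cite{Kondr}. Accounts of the subject and its applications can
be found in~\cite{SkBook,GurBook}.

P.~L.~Gurevich~\cite{Gur} proved that the unbounded operator in $L_2(G)$
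associated with generalized solutions from $W_2^m(G)$ has the Fredholm property,
however large the nonlocal terms are. His proof, the only one we know, rests on
the discreteness of the spectrum of a nonlocal operator
pencil~\cite[Lemma~2.1]{Sk90} and on two Fredholm theorems for the same nonlocal
problem in $H_a^{2m}(G)$. The first, for $a>2m-1$, controls the
kernel~\cite[Theorem~3.2]{Sk91}. The second, used for $0<a\le m$ with an enlarged
space of right-hand sides, controls the image~\cite[Theorem~6.1]{GurSob}. An
auxiliary unbounded operator and a comparison of graphs then transfer these
results to $L_2(G)$.

Here we derive the theorem directly from the classical local theory of elliptic
problems with smooth boundary, recalled below as (E1) and (E2). The two weighted
Fredholm theorems are neither quoted nor reproved, and weights appear only on a
strip. Three observations make this possible.
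\begin{enumerate}
\item Near the conjugation points, one local estimate suffices. It bounds the
growth of solutions. Applied to exponentials, it also shows that a scalar entire
function is not identically zero, and this inverts the model problem. The
theories of elliptic problems with a parameter and of meromorphic operator
functions are not needed.
\item Local solutions can be glued by a partition of unity with no correction for
the nonlocal terms. The error is strictly triangular modulo compact operators, so
its cube is compact.
\item Once the kernel and the cokernel are known to be finite-dimensional, the
open mapping theorem shows that the operator and its image are closed.
\end{enumerate}

Several of the devices are borrowed. Logarithmic variables, the Fourier
transform, and the freezing of coefficients at a vertex are used as
in~\cite{Kondr}. The treatment of nonlocal terms by interior estimates is due to
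Skubachevskii; our Lemmas~\ref{lAway} and~\ref{lLocal} are variants of
Lemmas~2.1 and~2.2 in~\cite{Gur}, and we include their short proofs. Obtaining
estimates with a parameter from estimates in a cylinder is S.~Agmon's
idea~\cite{Agmon,AN}. Nonlocal perturbations with compact square are known from
the study of the index; see~\cite{SkJMAA,GurSob} and the introduction
to~\cite{GurInd}.

\section{Setting of Nonlocal Problems}

\subsection{Statement of the Problem}

We use the setting of~\cite{Gur}. Let $G\subset\mathbb R^2$ be a bounded domain
whose boundary consists of a finite set $\cK=\{g_1,\dots,g_N\}$ and of open
$C^\infty$-curves $\Gamma_1,\dots,\Gamma_N$. Near $g_j$, in suitable polar
coordinates $(r,\omega)$ centered at $g_j$, the domain is the angle
$|\omega|<\omega_j$, where $0<\omega_j<\pi$. Let $\cO_\delta$ and
$\cO_\delta(g_j)$ be the $\delta$-neighborhoods of $\cK$ and of $g_j$, and put
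$$
G^\delta=G\setminus\overline{\cO_\delta},\qquad
G_\rho=\{y\in G:\ \dist(y,\partial G)>\rho\}.
$$

We are given a differential operator $P=P(y,D_y)$ of order $2m$ and differential
operators $B_{i\mu s}$ of orders $m_{i\mu}\le m-1$, where $1\le i\le N$,
$1\le\mu\le m$, and $0\le s\le S_i$. Their coefficients are complex-valued and of
class $C^\infty$. Throughout, $P$ is properly elliptic on $\overline G$, and
$\{B_{i\mu0}\}_{\mu=1}^m$ satisfies the Lopatinsky condition with respect to $P$
on $\overline{\Gamma_i}$. Normality is not assumed.

Write $W^k=W_2^k$ for the Sobolev spaces. The norm of a trace in
$W^{k-1/2}(\Gamma_i)$ is the least norm of its extensions in $W^k(G)$. Set
$$
\cW=\prod_{i,\mu}W^{2m-m_{i\mu}-1/2}(\Gamma_i),\qquad \cH=L_2(G)\times\cW .
$$
The space $\cW^\delta$ is defined like $\cW$, with
$\Gamma_i\setminus\overline{\cO_\delta}$ in place of $\Gamma_i$. A norm without a
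subscript is the norm in $L_2(G)$. The letter $c$ stands for constants
independent of the functions being estimated.

Fix a small $\varepsilon>0$. For $1\le s\le S_i$, let $\Omega_{is}$ be a
diffeomorphism defined near $\overline{\Gamma_i\cap\cO_\varepsilon}$ that sends
$\Gamma_i\cap\cO_\varepsilon$ into $G$ and $\overline{\Gamma_i}\cap\cK$ into
$\cK$.

\begin{condition}\label{cond1}
If $g_j\in\overline{\Gamma_i}$ and $\Omega_{is}(g_j)=g_k$, then, in the
coordinates centered at $g_j$ and $g_k$, the map $\Omega_{is}$ acts on
$\cO_\varepsilon(g_j)$ as a rotation followed by a homothety.
\end{condition}

Choose $\varepsilon_0\in(0,\varepsilon]$ so that
$\cO_{\varepsilon_0}(g_k)\subset\Omega_{is}(\cO_\varepsilon(g_j))$ in each such
case, and let $\zeta\in C_0^\infty(\cO_{\varepsilon_0})$ equal $1$ near $\cK$.
Define $\bB^0=\{\bB^0_{i\mu}\}$ and $\bB^1=\{\bB^1_{i\mu}\}$ by
$$
\bB^0_{i\mu}u=B_{i\mu0}u|_{\Gamma_i},\qquad
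\bB^1_{i\mu}u=\sum_{s=1}^{S_i}
\bigl(B_{i\mu s}(\zeta u)\bigr)\circ\Omega_{is}\big|_{\Gamma_i},
$$
the last function being extended by zero outside $\cO_\varepsilon$. The remaining
nonlocal terms form an abstract linear operator $\bB^2=\{\bB^2_{i\mu}\}$.

\begin{condition}\label{cond2}
For some $\varkappa_1>\varkappa_2>0$ and $\rho>0$, and for all
$u\in W^{2m}(G^{\varkappa_1})\cap W^{2m}(G_\rho)$,
$$
\|\bB^2u\|_{\cW}\le c\|u\|_{W^{2m}(G^{\varkappa_1})},\qquad
\|\bB^2u\|_{\cW^{\varkappa_2}}\le c\|u\|_{W^{2m}(G_\rho)}.
$$
\end{condition}

Put $\bA=\bB^0+\bB^1$ and $\bB=\bA+\bB^2$. The problem is
\begin{equation}\label{eqProblem}
Pu=f\quad\text{in }G,\qquad \bB u=0\quad\text{on }\partial G\setminus\cK,
\end{equation}
and the corresponding unbounded operator in $L_2(G)$ is
$$
\bP u=Pu,\qquad \Dom\bP=\{u\in W^m(G):\ Pu\in L_2(G),\ \bB u=0\}.
$$
The solutions of $\bP u=f$ are the \emph{generalized solutions}
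of~\eqref{eqProblem}.

\begin{remark}
The equality $\bB u=0$ is understood as in~\cite{Gur}. If $Pu\in L_2(G)$, then
$u\in W^{2m}_{\rm loc}(G)$, so the second inequality in Condition~\ref{cond2}
defines $\bB^2u$ outside $\overline{\cO_{\varkappa_2}}$. The equality is first
imposed there. By~\eqref{eqB} below, it forces $u\in W^{2m}(G^{\varkappa_1})$.
Then $\bB^2u$ is defined, and the equality is imposed, on all of
$\partial G\setminus\cK$.
\end{remark}

\subsection{Local Problems with Smooth Boundary}

We shall use two classical facts; see~\cite{ADN}, \cite[Chap.~X]{Horm},
and~\cite[Chap.~2]{LM}. Let $Q$ be a plane domain and $\gamma$ a smooth open part
of its boundary. Let $p$ be properly elliptic of order $2m$ on $Q\cup\gamma$, and
let $b_1,\dots,b_m$, of orders $m_\mu\le m-1$, satisfy the Lopatinsky condition
on $\gamma$. All coefficients are smooth.

\begin{itemize}
\item[(E1)] \emph{Local regularity and estimate.} Let $Q'\subset Q$ be open, with
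compact closure in $Q\cup\gamma$. If $u\in W^m(Q)$ and the right-hand side below
is finite, then $u\in W^{2m}(Q')$ and
$$
\|u\|_{W^{2m}(Q')}\le c\Bigl(\|pu\|_{L_2(Q)}
+\sum_\mu\|b_\mu u\|_{W^{2m-m_\mu-1/2}(\gamma)}+\|u\|_{L_2(Q)}\Bigr).
$$
One constant serves for all operators whose coefficients are sufficiently close
in $C^\infty$ to the given ones. The case $\gamma=\varnothing$ is called the
\emph{interior estimate}.

\item[(E2)] \emph{Local solvability.} For every point of $Q\cup\gamma$ there are
a neighborhood $V$ and a bounded linear map $\{f,\psi_\mu\}\mapsto u$ from
$L_2(Q)\times\prod_\mu W^{2m-m_\mu-1/2}(\gamma)$ to $W^{2m}(Q)$ such that $pu=f$
in $Q\cap V$ and $b_\mu u=\psi_\mu$ on $\gamma\cap V$.
\end{itemize}

\subsection{The Problem near the Set $\cK$}

Near each $g_j$, put $t=-\ln r$. Let $\Sigma$ be the disjoint union of the $N$
intervals $(-\omega_j,\omega_j)$, and let $\Pi=\mathbb R\times\Sigma$. A function
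$u$ given in $G$ near $\cK$ becomes a function $U(t,\omega)$ given in $\Pi$ for
large $t$, and $dy=e^{-2t}\,dt\,d\omega$. Sobolev norms on subsets of $\Pi$ always
refer to the variables $(t,\omega)$. For $F=\{f,\psi\}\in\cH$, let $\widetilde F$
be the collection $\{r^{2m}f,\ r^{m_{i\mu}}\psi_{i\mu}\}$ written in these
variables.

By Condition~\ref{cond1}, each $\Omega_{is}$ becomes a translation. Hence, for
large $t$, the equations $Pu=f$, $\bA u=\psi$ read $\cL U=\widetilde F$, where
$$
\cL U=\Bigl\{pU,\ \ \sum_{s\ge0}(b_{\nu s}U)(t+h_{\nu s},\theta_{\nu s})
\quad(\nu=1,\dots,2mN)\Bigr\}.
$$
The index $\nu$ enumerates the conditions, $m$ on each of the $2N$ sides of
$\Pi$. The differential operators $p$ and $b_{\nu s}$ have orders $2m$ and
$m_\nu$, where $m_\nu$ is the corresponding number $m_{i\mu}$. The terms with
$s=0$ are local: $h_{\nu0}=0$, and $\theta_{\nu0}$ is the endpoint of $\Sigma$
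that determines the side. For $s\ge1$, the points $\theta_{\nu s}$ are
\emph{interior} points of $\Sigma$, because
$\Omega_{is}(\Gamma_i\cap\cO_\varepsilon)\subset G$.

In the new variables, the coefficients of $r^{|\alpha|}D_y^\alpha$ do not depend
on $t$. Therefore, as $t\to+\infty$, the coefficients of $\cL$ converge with all
their derivatives to those of an operator $\cL_\infty$ of the same form that
commutes with translations in $t$. The operator $\cL_\infty$ comes from the
principal parts of $P$ and $B_{i\mu s}$ frozen at the points of $\cK$. In
particular, its local part is properly elliptic and satisfies the Lopatinsky
condition on $\partial\Pi$.

Put $l_\nu=2m-m_\nu-1/2$. For $\beta\in\mathbb R$, introduce the spaces
$$
E_\beta=\{U:\ e^{\beta t}U\in W^{2m}(\Pi)\},\qquad
\cE_\beta=\Bigl\{\Phi:\ e^{\beta t}\Phi\in L_2(\Pi)\times
\prod_\nu W^{l_\nu}(\mathbb R)\Bigr\}
$$
with their natural norms. Fix $\chi\in C^\infty(\mathbb R)$ equal to $0$ for
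$t\le-1$ and to $1$ for $t\ge0$. For large $T$, set $\chi_T(t)=\chi(t-T)$ and
$$
\cL_T=\cL_\infty+\chi_T(\cL-\cL_\infty):\ E_\beta\to\cE_\beta .
$$
This operator is bounded, and $\cL_TU=\cL U$ for $t>T$.

\section{Proof of the Fredholm Property}

\begin{theorem}[{Gurevich~\cite[Theorem~2.1]{Gur}}]\label{thMain}
Suppose that $P$ is properly elliptic on $\overline G$, that each system
$\{B_{i\mu0}\}_{\mu=1}^m$ satisfies the Lopatinsky condition on
$\overline{\Gamma_i}$, and that Conditions~$\ref{cond1}$ and~$\ref{cond2}$ hold.
Then $\bP$ has the Fredholm property: it is closed, its kernel is
finite-dimensional, and its image is closed and has finite codimension in
$L_2(G)$.
\end{theorem}

These hypotheses are in force in all the lemmas.

\subsection{Finite Dimensionality of the Kernel}

We begin with estimates away from $\cK$. Write $\|u\|_P=\|Pu\|+\|u\|$.

\begin{lemma}\label{lAway}
Let $u\in W^m(G)$, $Pu\in L_2(G)$, and $0<\delta'<\delta$. Then, whenever the
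right-hand sides are finite,
\begin{align}
\|\bB^1u\|_{\cW^\delta}+\|\bB^2u\|_{\cW^{\varkappa_2}}&\le c\|u\|_P,\label{eqA}\\
\|u\|_{W^{2m}(G^\delta)}&\le c\bigl(\|u\|_P+\|\bA u\|_{\cW^{\delta'}}\bigr),
\label{eqB}\\
\|\bB^2u\|_{\cW}&\le c\bigl(\|u\|_P+\|\bA u\|_{\cW^{\varkappa_2}}\bigr).
\label{eqC}
\end{align}
Moreover,
\begin{equation}\label{eqD}
\|\bB^2u\|_{\cW}+\|u\|_{W^{2m}(G^\delta)}\le c\|u\|_P
\qquad\text{for }u\in\Dom\bP .
\end{equation}
The constants may depend on $\delta$ and $\delta'$.
\end{lemma}

\begin{proof}
The left-hand side of~\eqref{eqA} is bounded by the $W^{2m}$-norm of $u$ on a
relatively compact open subset of $G$, so the interior estimate
gives~\eqref{eqA}. Cover $\overline{G^\delta}$ by finitely many small discs away
from $\overline{\cO_{\delta'}}$, and apply (E1) with the boundary data
$\bB^0u=\bA u-\bB^1u$. Together with~\eqref{eqA}, this gives~\eqref{eqB}. Taking
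$\delta=\varkappa_1$, $\delta'=\varkappa_2$ and using Condition~\ref{cond2}, we
get~\eqref{eqC}. If $u\in\Dom\bP$, then $\bA u=-\bB^2u$, and~\eqref{eqD} follows
from~\eqref{eqA}, \eqref{eqC}, and~\eqref{eqB}, in this order.
\end{proof}

We turn to the strips. Put $\Pi_n^a=(n-a,n+a)\times\Sigma$ and
$d=3+\max|h_{\nu s}|$. Let $\|\cdot\|_{(n)}$ be the norm in
$L_2(\Pi_n^d)\times\prod_\nu W^{l_\nu}(n-2,n+2)$.

\begin{lemma}\label{lLocal}
For all large $n$ and all $U\in W^{2m}(\Pi_n^d)$,
\begin{equation}\label{eqLocal}
\|U\|_{W^{2m}(\Pi_n^1)}\le c\bigl(\|\cL U\|_{(n)}+\|U\|_{L_2(\Pi_n^d)}\bigr),
\end{equation}
where $c$ does not depend on $n$. The same estimate holds for $\cL_\infty$ and
every $n$.
\end{lemma}

\begin{proof}
Apply (E1) to the local part $\{p,b_{\nu0}\}$ on the pair
$\Pi_n^1\subset\Pi_n^2$. Its boundary data differ from those of $\cL U$ by the
terms with $s\ge1$. These are traces of $b_{\nu s}U$ on segments whose closures
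lie in the open set $\Pi_n^d$. By the trace theorem and the interior estimate,
their norms are at most $c(\|pU\|_{L_2(\Pi_n^d)}+\|U\|_{L_2(\Pi_n^d)})$. The same
argument applies to $\cL_\infty$. The constants are uniform because the
coefficients of $\cL$, translated by $n$, converge to those of $\cL_\infty$.
\end{proof}

\begin{lemma}\label{lIso}
For each $\beta\in\mathbb R$ outside an at most countable set, the operator
$\cL_T:E_\beta\to\cE_\beta$ is an isomorphism for all sufficiently large $T$.
\end{lemma}

\begin{proof}
1) The identity
$\cL_\infty(e^{\lambda t}v(\omega))=e^{\lambda t}\widehat\cL(\lambda)v$ defines
operators
$$
\widehat\cL(\lambda):W^{2m}(\Sigma)\to L_2(\Sigma)\times\mathbb C^{2mN}
$$
that are entire in $\lambda$. The first component is an ordinary differential
operator of order $2m$. Its leading coefficient is independent of $\lambda$ and,
by ellipticity, does not vanish. Solving the Cauchy problem on each interval, we
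see that this component is surjective and that its kernel has a basis of $2mN$
functions entire in $\lambda$. Apply the $2mN$ scalar components of
$\widehat\cL(\lambda)$ to this basis, and let $\Delta(\lambda)$ be the
determinant of the resulting matrix. Then $\Delta$ is entire, and
$$
\widehat\cL(\lambda)\text{ is injective}\iff\Delta(\lambda)\ne0
\iff\widehat\cL(\lambda)\text{ is bijective}.
$$

2) Fix $\beta$. Let $\lambda=-\beta+\mathrm i\xi$ with $\xi\in\mathbb R$, put
$\langle\xi\rangle=(1+\xi^2)^{1/2}$, and write
$\widehat\cL(\lambda)v=\{\phi,z_\nu\}$. Substitute $U=e^{\lambda t}v$ into
estimate~\eqref{eqLocal} for $\cL_\infty$ and $n=0$. Since
$\|e^{\lambda t}\|_{W^l(-2,2)}\le c\langle\xi\rangle^l$ for $l\ge0$, we obtain
\begin{equation}\label{eqParam}
\sum_{k=0}^{2m}\langle\xi\rangle^{2(2m-k)}\|v^{(k)}\|^2_{L_2(\Sigma)}
\le c\Bigl(\|\phi\|^2_{L_2(\Sigma)}+\sum_\nu\langle\xi\rangle^{2l_\nu}|z_\nu|^2
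+\|v\|^2_{L_2(\Sigma)}\Bigr),
\end{equation}
with $c$ independent of $\xi$. For large $|\xi|$, the last term is absorbed by
the left-hand side, so $\widehat\cL(\lambda)$ is injective. Thus
$\Delta\not\equiv0$, and $\Delta$ has at most countably many zeros.

Now let $\beta$ be such that the line $\operatorname{Re}\lambda=-\beta$ contains
none of them. Then $\widehat\cL(\lambda)^{-1}$ is continuous on this line, hence
bounded on its bounded parts. Consequently, \eqref{eqParam} holds without the
last term for all $\xi\in\mathbb R$. The transform
$U\mapsto\int e^{-\lambda t}U\,dt$ turns $\cL_\infty$ into multiplication by
$\widehat\cL(\lambda)$. By Plancherel's theorem, the integrals over $\xi$ of the
two sides of this improved estimate are equivalent to the squared norms in
$E_\beta$ and $\cE_\beta$. Hence $\cL_\infty:E_\beta\to\cE_\beta$ is an
isomorphism.

3) As $T\to\infty$, the coefficients of $\chi_T(\cL-\cL_\infty)$ and each of
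their derivatives tend to zero uniformly. So $\cL_T\to\cL_\infty$ in the operator
norm, and $\cL_T$ is invertible for large $T$.
\end{proof}

Call the numbers $\beta$ provided by Lemma~\ref{lIso} \emph{admissible}. The next
lemma tells which right-hand sides belong to $\cE_\beta$.

\begin{lemma}\label{lData}
Let $T$ be large. The map $F\mapsto\chi_T\widetilde F$ is bounded from $\cH$ to
$\cE_\beta$ if $\beta<0$. There is a closed subspace $\cW_0\subset\cW$ of finite
codimension such that this map is bounded from $L_2(G)\times\cW_0$ to $\cE_\beta$
if $\beta<2m-3/2$.
\end{lemma}

\begin{proof}
Let $F=\{f,\psi\}$. Since $dy=e^{-2t}dt\,d\omega$, we have
$\|e^{\beta t}\chi_Tr^{2m}f\|_{L_2(\Pi)}\le c\|f\|$ for $\beta\le2m-1$.

Put $k=2m-m_{i\mu}\ge2$, and let $w\in W^k(G)$ be the extension of $\psi_{i\mu}$
of least norm. It depends linearly on $\psi$. By the Sobolev embedding
$W^k(G)\subset C^{k-2,1/2}(\overline G)$, the finitely many conditions
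$$
D^\alpha w|_{\cK}=0\qquad(|\alpha|\le k-2;\ \text{all }i,\mu)
$$
define a closed subspace $\cW_0$ of finite codimension. We always have
$|w|\le c\|\psi\|_\cW$. For $\psi\in\cW_0$, Taylor's formula gives
$|w|\le cr^{k-3/2}\|\psi\|_\cW$ near $\cK$.

On the fixed sector $\{e^{-1}<r<e,\ |\omega|<\omega_j\}$, the $W^k$-norm of a
function is controlled by its supremum and the $L_2$-norms of its derivatives of
order $k$. Applying this to $w(e^{-n}y)$, with the origin at $g_j$, we find for
large $n$ that
$$
\|w\|_{W^k(\Pi_n^1)}\le
c\Bigl(e^{-(k-1)n}\|w\|_{W^k(G)}+\sup_{\Pi_n^1}|w|\Bigr).
$$
Thus $\|r^{m_{i\mu}}w\|_{W^k(\Pi_n^1)}\le ce^{-an}\|\psi\|_\cW$, with $a=0$ in
general and $a=2m-3/2$ for $\psi\in\cW_0$. If $\beta<a$, summation over $n$ gives
$\|e^{\beta t}\chi_Tr^{m_{i\mu}}w\|_{W^k(\Pi)}\le c\|\psi\|_\cW$. It remains to
take traces on the sides of $\Pi$.
\end{proof}

\begin{lemma}\label{lKer}
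The kernel of $\bP$ is finite-dimensional.
\end{lemma}

\begin{proof}
Fix an admissible $\beta\in(-1,0)$ and a large $T$ as in Lemma~\ref{lIso}. Let
$u\in\ker\bP$. For large $t$ we have $\cL U=\widetilde F$, where
$F=\{0,-\bB^2u\}$, and $\|F\|_\cH\le c\|u\|$ by~\eqref{eqD}.

We first check that $\chi_TU\in E_\beta$. For every $\eta>0$, both terms on the
right in~\eqref{eqLocal} are $O(e^{\eta n})$ as $n\to\infty$. For the first term,
this follows from Lemma~\ref{lData}. For the second, note that
$u\in W^1(G)\subset L_q(G)$ for all $q\in[2,\infty)$ and that
$\|U\|_{L_2(\Pi_n^d)}\le ce^{2n/q}\|u\|_{L_q(G)}$. Taking $\eta<-\beta$ and
summing over $n$, we obtain $\chi_TU\in E_\beta$.

The difference $\cL_T(\chi_TU)-\chi_T\widetilde F$ vanishes for $|t-T|>d$. Its
norm in $\cE_\beta$ is therefore at most $c\|U\|_{W^{2m}(\Pi_T^{2d})}$, which is
at most $c\|u\|$ by~\eqref{eqD}. Lemmas~\ref{lIso} and~\ref{lData} now yield
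$\|\chi_TU\|_{E_\beta}\le c\|u\|$. Hence, for $\delta<e^{-T}$,
$$
\|u\|_{L_2(G\cap\cO_\delta)}\le\delta^{1+\beta}\|\chi_TU\|_{E_\beta}
\le c\,\delta^{1+\beta}\|u\|,
$$
with $c$ independent of $\delta$. Fix $\delta$ so that $c\,\delta^{1+\beta}\le1/2$.
Then, by~\eqref{eqD},
$$
\|u\|\le2\|u\|_{L_2(G^\delta)},\qquad \|u\|_{W^{2m}(G^\delta)}\le c\|u\|
\qquad(u\in\ker\bP).
$$
By Rellich's theorem, the unit ball of $\ker\bP$ is precompact in $L_2(G)$.
\end{proof}

\subsection{Finite Dimensionality of the Cokernel. Closedness of the Operator and
its Image}

\begin{lemma}\label{lCoker}
The image of $\bP$ has finite codimension in $L_2(G)$.
\end{lemma}

\begin{proof}
1) Let $F=\{f,\psi\}\in\cH$. We solve the problem locally, ignoring $\bB^2$
everywhere and $\bB^1$ away from $\cK$.

Fix an admissible $\beta\in(m-1,m-1/2)$ and a large $T$ as in Lemma~\ref{lIso}.
Let $J$ be the orthogonal projection of $\cW$ onto $\cW_0$, and put
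$F_0=\{f,J\psi\}$. Since $\beta<2m-3/2$, Lemma~\ref{lData} allows us to define
$$
U_0=\chi_T\,\cL_T^{-1}(\chi_T\widetilde F_0)\in E_\beta .
$$
Let $u_0$ be the corresponding function on $G$, extended by zero away from $\cK$.
The integral of $|D_y^\alpha u_0|^2$ is bounded by integrals of
$e^{2(|\alpha|-1)t}|D^{\alpha'}U_0|^2$ over $\Pi$, where $|\alpha'|\le|\alpha|$.
As $\beta>m-1$, the map $F\mapsto u_0$ is bounded into $W^m(G)$. It is also
bounded into each $W^{2m}(G^\delta)$, and
$$
Pu_0=f\quad\text{for }t>T,\qquad \bA u_0=J\psi\quad\text{for }t>T+d .
$$

Put $V_0=\cO_{\exp(-T-d)}$. By (E2), the compact set $\overline G\setminus V_0$
is covered by open sets $V_1,\dots,V_M$, with closures disjoint from $\cK$, for
which there are bounded linear maps $F\mapsto u_k\in W^{2m}(G)$ satisfying
$$
Pu_k=f\quad\text{in }G\cap V_k,\qquad
\bB^0u_k=\psi\quad\text{on }\partial G\cap V_k .
$$
Take $\varphi_k\in C_0^\infty(V_k)$ with $\sum_{k=0}^M\varphi_k=1$ near
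$\overline G$, and set
$$
u=\sum_{k=0}^M\varphi_ku_k,\qquad SF=\{f',\psi'\}=\{Pu-f,\ \bB u-\psi\}.
$$

2) We estimate the error $SF$. Choose a small $\delta$ such that $\varphi_0=1$
and $\varphi_1=\dots=\varphi_M=0$ on $\cO_{2\delta}$, and introduce the seminorm
$$
\sigma(F)=\|\psi-J\psi\|_\cW+
\sum_{k=0}^M\bigl(\|u_k\|+\|u_k\|_{W^{2m-1}(G^\delta)}\bigr).
$$
By Rellich's theorem and because $I-J$ has finite rank, $\sigma$ tends to zero
along every sequence that converges weakly to zero in $\cH$.

Commutation with $\varphi_k$ lowers the order of a differential operator and
produces coefficients that vanish on $\cO_{2\delta}$. Since
$f'=\sum_k[P,\varphi_k]u_k$, it follows that $\|f'\|\le c\sigma(F)$, and so
$\|u\|_P\le c(\|f\|+\sigma(F))$. On the boundary,
$$
\bA u-\psi=\sum_{k=0}^M[\bB^0,\varphi_k]u_k+\varphi_0(J\psi-\psi)
+\bigl(\bB^1u-\varphi_0\bB^1u_0\bigr).
$$
The first two terms have $\cW$-norm at most $c\sigma(F)$. Since $u=u_0$ in
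$G\cap\cO_{2\delta}$, the third vanishes in $\cO_{2\delta'}$, where
$\delta'=e^{-d}\delta$. Its $\cW$-norm is therefore at most
$$
c\bigl(\|\bB^1u\|_{\cW^{\delta'}}+\|\varphi_0\bB^1u_0\|_{\cW^{\delta'}}\bigr)
\le c\bigl(\|u\|_P+\|f\|+\|u_0\|\bigr).
$$
Here we used~\eqref{eqA} for $u$ and the interior estimate for $u_0$. The latter
applies because the traces of $u_0$ involved are taken on a compact subset of
$G\cap\{t>T\}$, where $Pu_0=f$. Thus
$$
\|\bA u-\psi\|_\cW\le c\bigl(\|f\|+\sigma(F)\bigr).
$$
Finally, $\psi'=(\bA u-\psi)+\bB^2u$. Estimating $\bB^2u$ first by~\eqref{eqA}
and then by~\eqref{eqC}, we arrive at the triangular system
\begin{equation}\label{eqTriangle}
\begin{aligned}
\|f'\|&\le c\,\sigma(F),\\
\|\psi'\|_{\cW^{\varkappa_2}}&\le c\bigl(\sigma(F)+\|f\|\bigr),\\
\|\psi'\|_{\cW}&\le c\bigl(\sigma(F)+\|f\|+\|\psi\|_{\cW^{\varkappa_2}}\bigr).
\end{aligned}
\end{equation}

3) In particular, $S$ is a bounded linear operator in $\cH$.
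Applying~\eqref{eqTriangle} to $S^2F$, $SF$, and $F$ in turn, we get
$$
\|S^3F\|_\cH\le c\bigl(\sigma(S^2F)+\sigma(SF)+\sigma(F)\bigr).
$$
Hence $S^3$ is compact. Since $(I+S)(I-S+S^2)=I+S^3$, the Riesz--Schauder theorem
shows that the image of $I+S$ has finite codimension in $\cH$. Therefore, for all
$f_*$ in a subspace of finite codimension in $L_2(G)$, there is an $F\in\cH$ with
$(I+S)F=\{f_*,0\}$. The function $u\in W^m(G)$ constructed from this $F$
satisfies $\{Pu,\bB u\}=(I+S)F$. Thus $u\in\Dom\bP$ and $\bP u=f_*$.
\end{proof}

\begin{lemma}\label{lClosed}
The operator $\bP$ and its image are closed.
\end{lemma}

\begin{proof}
Let $X$ be $\Dom\bP$ with the norm $\|u\|_{W^m(G)}+\|Pu\|$. By~\eqref{eqD}, a
Cauchy sequence in $X$ also converges in every $W^{2m}(G^\delta)$, so its limit
satisfies $\bB u=0$. Thus $X$ is a Banach space. The operator $P:X\to L_2(G)$ is
bounded and its image has finite codimension; by the open mapping theorem, this
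image is closed.

By the same theorem, every $u\in X$ can be written as $u'+u''$, where
$\|u'\|_X\le c\|Pu\|$ and $u''\in\ker\bP$. All norms on the finite-dimensional
space $\ker\bP$ are equivalent, so $\|u''\|_X\le c(\|u\|+\|u'\|)$. Hence
$\|u\|_X\le c\|u\|_P$. The graph norm on $\Dom\bP$ is therefore equivalent to the
complete norm of $X$, which means that $\bP$ is closed.
\end{proof}

Theorem~\ref{thMain} follows from Lemmas~\ref{lKer}, \ref{lCoker},
and~\ref{lClosed}.

\begin{remark}
The proof of Lemma~\ref{lIso} also yields (E2), so that (E1) is the only fact
about elliptic equations that has to be quoted. Indeed, straighten the boundary
near the given point and dilate the variables by a large factor. After
normalization, the operators converge on bounded sets to their frozen principal
parts. Consider these principal parts on a strip, with Dirichlet conditions on
the added side (on both sides for an interior point). Parts~1) and~2) of that
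proof invert this model, and part~3) applies with a fixed compactly supported
cutoff function in place of $\chi_T$.
\end{remark}

\end{document}
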